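\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mm}{\operatorname{mm}}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\mmw}{\operatorname{mmw}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\bmn}{\operatorname{bm}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cmso}{\mathrm{CMSO}}
\newcommand{\HH}{\mathcal{H}}

\title{Between MSO$_1$ and MSO$_2$:\\ a Trichotomy for Subgraph Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monadic second-order logic may quantify over edge sets when treewidth is bounded, but in general not when only clique-width is bounded. Still, problems like {\sc Hamiltonian Cycle} and {\sc Edge Dominating Set} can be solved in polynomial time on bounded clique-width, each by an algorithm of its own. We determine which kinds of edge sets can be afforded. The problems we consider ask for a subgraph that belongs to a minor-closed class $\HH$ and satisfies a $\cmso_2$ formula, subject to a $\cmso_1$ condition on the input graph and to size constraints.

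We prove a trichotomy. If $\HH$ excludes a matching, then all these problems are FPT parameterized by clique-width. If $\HH$ contains all ladders, all disjoint unions of subdivided fans, or all disjoint unions of theta graphs, then one of them is NP-hard on cographs. For every other $\HH$ one of them is W[1]-hard parameterized by clique-width, but all are in XP parameterized by clique-width, and all are FPT parameterized by the sm-width of S\ae{}ther and Telle.
\end{abstract}

\section{Introduction}

By Courcelle's theorem \cite{C90}, a problem definable in counting monadic second-order logic with quantifiers over vertex sets and edge sets ($\cmso_2$) is fixed-parameter tractable (FPT) parameterized by treewidth. Without the edge set quantifiers ($\cmso_1$) the same holds for clique-width \cite{CMR,OS}. These quantifiers cannot simply be restored, as they lead to intractable problems already on cliques, unless P${}={}$NP for unary languages \cite{CMR}.

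Yet many problems that ask for a set of edges survive. {\sc Hamiltonian Cycle} and {\sc Edge Dominating Set} are in XP parameterized by clique-width, that is, solvable in time $n^{g(k)}$ for clique-width $k$ \cite{Wanke,EGW,KR}, although both are W[1]-hard \cite{FGLS}. S\ae{}ther and Telle \cite{ST} introduced sm-width, a parameter between treewidth and clique-width, and showed that it makes these two problems FPT, along with {\sc MaxCut} and {\sc Graph Coloring}. Is there a general reason for such results? How much edge set quantification can be kept when we leave bounded treewidth? We answer these questions in terms of the shape of the edge set being sought.

We first review what is known. There are XP algorithms parameterized by clique-width for a long list of individual problems \cite{EGW,KR,GHO}. Optimal exponents have been found for {\sc Hamiltonian Cycle} by Bergougnoux et al \cite{BKK}, for degree-constrained spanning trees by Bojikian et al \cite{BFGHS}, and for clique packing by Bojikian and Kratsch \cite{BK}. Rao \cite{Rao} gave a metatheorem for partitions of the vertex set into many parts with an $\mathrm{MSO}_1$ property, but it does not select edges. We know of no earlier metatheorem for bounded clique-width that covers {\sc Hamiltonian Cycle}. Metatheorems that search for a restricted subgraph with a logical property exist in other settings: for induced subgraphs of bounded treewidth in graphs with few minimal separators \cite{FTV}, and for unions of few paths in digraphs of bounded directed treewidth \cite{Oliveira}.

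A \emph{subgraph problem} asks for a subgraph $H$ of the input graph $G$ such that $H$ satisfies a fixed $\cmso_2$ formula and $G$ satisfies a fixed $\cmso_1$ formula. The formulas share vertex set variables, and the input may bound the sizes of vertex sets and edge sets. For {\sc Edge Dominating Set}, the first formula says that $H$ is a matching with vertex set $X$, and the second that $X$ is a vertex cover of $G$. The problem is \emph{over} a class $\HH$ if the first formula forces $H\in\HH$. Problems over edgeless graphs give us $\cmso_1$. Problems over all graphs include the whole of $\cmso_2$, since size constraints can force $H=G$. The minor-closed classes form a scale between these two logics.

Three families of graphs decide the outcome. Start from a matching $p_1q_1,\dots,p_mq_m$. Connect the vertices $p_i$ either by the path $p_1\cdots p_m$ or by a new vertex adjacent to all of them, and make the same kind of choice for the $q_i$. Two paths give the \emph{ladder} $L_m$. One path and one new vertex give the \emph{subdivided fan} $\Phi_m$. Two new vertices give the \emph{theta graph} $\Theta_m$. Our main result, Theorem~\ref{thm:main}, says that a minor-closed class $\HH$ behaves in one of three ways.
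\begin{enumerate}
\item If $\HH$ excludes a matching, all subgraph problems over $\HH$ are FPT parameterized by clique-width.
\item If $\HH$ contains all ladders, all disjoint unions of subdivided fans, or all disjoint unions of theta graphs, some subgraph problem over $\HH$ is NP-hard on cographs, which have clique-width at most two and sm-width one.
\item In all other cases, all subgraph problems over $\HH$ are in XP parameterized by clique-width and FPT parameterized by sm-width, and one of them is W[1]-hard parameterized by clique-width.
\end{enumerate}
The algorithms of the last case are the main contribution. They cover, for instance, spanning trees with any $\cmso_2$ property and packings of any fixed connected minor. Bounded treewidth of the solution is far from sufficient, as the hard families have treewidth two. What matters is whether the solution has two disjoint connected parts joined by a large matching. If it may have many such pairs, a partial solution has to remember a multiset of numbers. If it has none, we show that a bounded number of counters is enough.

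In Section 2 we define this measure of the solution, the bond matching number. In Section 3 we show that when it is bounded, a partial solution can be summarized by a polynomial number of computable signatures. In Section 4 the signatures drive a dynamic programming algorithm that serves both clique-width and sm-width. In Section 5 we identify the three families as the obstructions, prove the hardness results, and give examples. Section 6 has some concluding remarks.

\section{Preliminaries}

Graphs are finite, simple and undirected. A vertex set is \emph{connected} if it induces a connected subgraph. We write $F\sqcup J$ for a disjoint union, and $mF$ for the disjoint union of $m$ copies of $F$. A \emph{coloring} is any map from the vertices to a finite set. The letters $f$ and $g$ in running times denote computable functions.

For $A\subseteq V(G)$, let $\mm(A)$ be the size of a largest matching among the edges leaving $A$. Two vertices of $A$ are in the same \emph{twin class} of $A$ if they have the same neighbors outside $A$. If $\mm(A)\le c$, then by K\"onig's theorem the edges leaving $A$ are covered by $i$ vertices inside $A$ and $j$ outside, with $i+j\le c$. There are then at most $i+2^j$ twin classes, so
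\begin{equation}\label{eq:twins}
\mm(A)\le c \quad\Longrightarrow\quad A \text{ has at most } 2^c \text{ twin classes.}
\end{equation}
The set $A$ defines a \emph{split} if the edges leaving it are all the pairs between some subset of $A$ and some subset of $V(G)\setminus A$. Put $\sm(A)=1$ if $A$ defines a split and $\sm(A)=\mm(A)$ otherwise.

A \emph{branch decomposition} of $G$ is a rooted binary tree whose leaves are the vertices of $G$. We write $V_x$ for the set of leaves below a node $x$. The \emph{MM-width} and \emph{sm-width} of the decomposition are the maxima of $\mm(V_x)$ and of $\sm(V_x)$. The widths of $G$ are the minima over all its decompositions.

\begin{theorem}[\cite{Vatshelle}]\label{thm:vat}
Every graph $G$ has $\tw(G)\le 3\mmw(G)$, where $\mmw$ denotes MM-width.
\end{theorem}

\begin{theorem}[\cite{OS,ST}]\label{thm:dec}
In time $f(k)n^{O(1)}$ one can compute
\begin{enumerate}
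\item[(a)] for a graph of clique-width at most $k$, a branch decomposition in which every $V_x$ and its complement have at most $2^{3k+1}$ twin classes;
\item[(b)] for a graph of sm-width at most $k$, a branch decomposition of sm-width $O(k^2)$.
\end{enumerate}
\end{theorem}

For a disconnected graph, apply (b) to the components and link the trees arbitrarily. Conversely to (a), a decomposition whose sets $V_x$ have boundedly many twin classes bounds the clique-width \cite{OS}.

Formulas of $\cmso_1$ quantify over vertices and vertex sets and may test the size of a set modulo a constant. Formulas of $\cmso_2$ may also use edges and edge sets. Fix a finite vocabulary, a quantifier rank $q\ge1$ and a finite set of moduli. Two structures have the same \emph{type} if they satisfy the same $\cmso_1$ sentences within these limits. There are finitely many types, and each is defined by a sentence from a computable finite list. We use three standard facts \cite{CE,CMR,OS}.
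\begin{itemize}
\item[(T1)] The type of a disjoint union is determined by the types of its summands, also when a unary predicate tells the summands apart.
\item[(T2)] Redefining the relations by quantifier-free formulas maps structures of equal type to structures of equal type.
\item[(T3)] The type of a colored graph can be computed in FPT time parameterized by its clique-width, the vocabulary, $q$ and the moduli. In particular this applies to graphs of bounded treewidth.
\end{itemize}
We also need Courcelle's extension of Parikh's theorem. A subset of $\mathbb N^d$ is \emph{semilinear} if it is a finite union of sets $u+\mathbb Nu_1+\dots+\mathbb Nu_r$ with $u,u_i\in\mathbb N^d$. Membership in a fixed semilinear set can be tested in time polynomial in the entries of the vector.

\begin{theorem}[\cite{C95}, see also \cite{CE,FM}]\label{thm:parikh}
Let $\theta(Z_1,\dots,Z_d)$ be a $\cmso_2$ formula on graphs with colored vertices and edges, and let $t$ be an integer. The vectors $(|Z_1|,\dots,|Z_d|)$ given by satisfying assignments in graphs of treewidth at most $t$ form a semilinear set, which can be computed from $\theta$ and $t$.
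\end{theorem}

A \emph{subgraph problem} is given by a $\cmso_2$ formula $\varphi(\bar X,\bar Y)$ and a $\cmso_1$ formula $\psi(\bar X)$, where $\bar X$ is a tuple of vertex set variables and $\bar Y$ a tuple of edge set variables. An instance consists of a graph $G$ and an interval of integers for each free variable. The graph may carry a fixed number of unary predicates, which $\psi$ can read. We ask for a subgraph $H$ of $G$, subsets $\bar X$ of $V(H)$ and subsets $\bar Y$ of $E(H)$, with sizes in the given intervals, such that
\[
H\models\varphi(\bar X,\bar Y)\qquad\text{and}\qquad G\models\psi(\bar X).
\]
The problem is \emph{over} $\HH$ if every graph in which $\varphi$ can be satisfied belongs to $\HH$. The formulas are fixed, and running times may depend on them arbitrarily. There are polynomially many size vectors, so we can also optimize any polynomial-time function of the sizes.

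The \emph{bond matching number} $\bmn(H)$ is the largest size of a matching between two disjoint connected vertex sets of $H$. It does not increase when we pass to a subgraph, and for fixed $c$ the property $\bmn(H)\le c$ is $\cmso_1$-definable. A class $\HH$ is \emph{tame} if there are constants $a$ and $c$ such that every $H\in\HH$ has a set $Z$ of at most $a$ vertices with $\bmn(H-Z)\le c$. A depth-first search (DFS) tree has the property that every edge of the graph joins a vertex to one of its ancestors.

\begin{lemma}\label{lem:bond}
Let $\bmn(H)\le c$, and choose any rooted spanning tree in each component of $H$. If $S_v$ consists of $v$ and its descendants, then $\mm(S_v)\le c$. Moreover $\tw(H)\le 3c+3$.
\end{lemma}

\begin{proof}
The set $S_v$ is connected, and the rest of its component is connected or empty. This gives the first claim. For the second, use DFS trees. Build a branch decomposition of $S_v$ by joining those of the sets $S_w$, for the children $w$ of $v$, one after another, and adding $v$ last. An edge leaving a union of sets $S_w$ either ends in $v$ or leaves $S_v$. After linking the components arbitrarily we have $\mmw(H)\le c+1$, and Theorem~\ref{thm:vat} applies.
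\end{proof}

\section{Computing signatures of partial solutions}

Throughout this section we fix a finite set $\Gamma$ of colors, a set of \emph{permitted} unordered pairs of colors, an integer $c$, and a $\cmso_1$ sentence $\varphi$ on $\Gamma$-colored graphs all of whose models have $\bmn\le c$. A \emph{completion} of a colored graph is a model of $\varphi$ obtained from it by adding edges whose ends have a permitted pair of colors. A graph with a completion is \emph{completable}.

Think of $F$ as a partial solution and of $J$ as the rest of a solution. We want to recognize, without knowing $J$, graphs that can take the place of $F$ in a completable graph $F\sqcup J$. This is done in Theorem~\ref{thm:sig}, in four steps:
\begin{enumerate}
\item Describe, in terms of types, the ways of attaching several graphs to one new vertex.
\item Compute for each connected graph a polynomial set of rules, each of which builds an output type from a multiset of input types.
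\item Show that a completion gives a tree of rules, with one rule for each component of the graph being completed.
\item Show that a bounded number of counters decides whether a multiset of rules can be arranged in a tree.
\end{enumerate}

Put $\ell=2^c$. A \emph{piece} is a $\Gamma$-colored vertex set with two edge relations, called \emph{rigid} and \emph{loose}, in which each vertex also has a \emph{label} in $\{1,\dots,\ell\}$ and a \emph{mark} in $\{0,\dots,\ell\}$. Rigid edges stand for the given edges and loose edges for those that we add; a pair may be both. Labels and marks will describe the loose and the rigid edges that are still to be attached. The \emph{underlying graph} has the edges of both kinds. The \emph{skeleton} is the colored and marked graph formed by the rigid edges. A piece is \emph{unmarked} if all marks are $0$.

Let $\varphi^*$ say that the underlying graph satisfies $\varphi$ and that the ends of every loose edge have a permitted pair of colors. Thus a colored graph is completable if and only if it is the skeleton of an unmarked piece satisfying $\varphi^*$. We take types of pieces with the rank and moduli of $\varphi^*$. Write $\tp(P)$ for the type of $P$, and $Q$ for the finite set of types.

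Let $P$ be a piece and $S\subseteq V(P)$. Let $P_0$ be a piece on $S$ with the colors and edges of $P[S]$, but with labels and marks of its own. We say that $P_0$ \emph{sits in} $P$ if any two vertices with equal label and equal mark in $P_0$ have equal label and equal mark in $P$, the same rigid neighbors outside $S$, and the same loose neighbors outside $S$. In that case a piece $P_0'$ with $\tp(P_0')=\tp(P_0)$ can be \emph{substituted} for $P_0$ as follows. Replace $P[S]$ by $P_0'$. For each vertex $x'$ of $P_0'$ there is a vertex $x$ with the same label and mark in $P_0$, because the types are equal. Give $x'$ the label, the mark and the edges to $V(P)\setminus S$ that $x$ has in $P$.

\begin{lemma}\label{lem:subst}
The result of a substitution has the type of $P$. Any piece that sits in $P$ on a set disjoint from $S$ also sits in the result.
\end{lemma}

\begin{proof}
Tag each vertex of $P-S$ with the pairs (label, mark) of $P_0$ to which it is adjacent, separately for the two kinds of edges. Then $P$ and the result are obtained by the same quantifier-free redefinition from the disjoint union of the tagged $P-S$ with $P_0$ and with $P_0'$, respectively. The first claim follows from (T1) and (T2). The second holds because every new vertex copies its outside neighbors from an old one.
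\end{proof}

An \emph{instruction} is a map $h:\{0,\dots,\ell\}\to\{0,\dots,\ell\}\times\{0,1\}$. A \emph{junction} consists of a piece $P$, a vertex $v$, and a partition of $V(P)\setminus\{v\}$ into sets $S_1,\dots,S_m$ that are connected in the underlying graph, where $m\ge0$. Each $S_i$ comes with an instruction $h_i$ and a piece $P_i$ on $S_i$ that has the colors and edges of $P[S_i]$. We require the following.
\begin{itemize}
\item[(J1)] The underlying graph of $P$ has $\bmn\le c$.
\item[(J2)] Two vertices with equal label in $P_i$ have equal label in $P$ and the same loose neighbors outside $S_i$.
\item[(J3)] No rigid edge joins two different sets $S_i$. If $x$ has mark $\kappa$ in $P_i$ and $h_i(\kappa)=(\kappa',e)$, then $x$ has mark $\kappa'$ in $P$, and $xv$ is a rigid edge if and only if $e=1$.
\end{itemize}
By (J2) and (J3), each $P_i$ sits in $P$. The \emph{profile} of the junction consists of the color and mark of $v$, the type of $P$, and the multiset of the pairs $(\tp(P_i),h_i)$.

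\begin{lemma}\label{lem:profile}
Given a color, a mark, a type and a multiset $N$ of pairs (type, instruction), we can decide in time polynomial in $|N|$ whether they form the profile of a junction.
\end{lemma}

\begin{proof}
Fix the color, the mark and the type $\tau$. We write a $\cmso_2$ formula on pieces with a free vertex set variable $Z_{\sigma,h}$ for each pair $(\sigma,h)$. It says that $P$ has type $\tau$ and satisfies (J1), and that there exist a vertex $v$ with the given color and mark, a set $W$ of edges of $P-v$, and a second labeling and marking of $P-v$, with the following property. The sets $Z_{\sigma,h}$ are disjoint and avoid $v$, and each component $S_i$ of $(V(P)\setminus\{v\},W)$ contains exactly one vertex of their union. If that vertex is in $Z_{\sigma,h}$, then $P[S_i]$ with the second labeling and marking has type $\sigma$, and (J2) and (J3) hold for $S_i$ with $h_i=h$.

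The size vectors of the satisfying assignments are exactly the multisets $N$ that complete a profile. By (J1) and Lemma~\ref{lem:bond} all models have treewidth at most $3c+3$. So these vectors form a computable semilinear set by Theorem~\ref{thm:parikh}.
\end{proof}

We turn to step 2. Fix a bound $n$ on the number of vertices. A \emph{rule} is a pair $(\tau,M)$, where the \emph{output} $\tau$ is a type and $M$ is a multiset of at most $n$ types, the \emph{inputs}. There are $n^{O(1)}$ rules.

Let $C$ be a connected colored graph on at most $n$ vertices. For each vertex $r$ fix a DFS tree $T(C,r)$ with root $r$, and let $C_v$ be the subgraph induced by $v$ and its descendants. Define a marking $\kappa_v$ of $C_v$ as follows. Vertices with no neighbor in $C-C_v$ get mark $0$, and the other twin classes of $C_v$ in $C$ get distinct positive marks. If $\bmn(C)\le c$, then $\ell$ positive marks suffice by Lemma~\ref{lem:bond} and (\ref{eq:twins}). If they do not suffice for some $v$, we discard the root $r$.

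For a child $w$ of $v$ and a vertex $x$ of $C_w$, the mark $\kappa_w(x)$ determines both $\kappa_v(x)$ and whether $xv\in E(C)$. Let $h_w$ be the instruction recording this, with value $(0,0)$ at $0$ and at unused marks. Let $h_0$ be the constant instruction $(0,0)$.

We define sets $R_v$ of rules from the leaves of $T(C,r)$ upwards. A rule $(\tau,M)$ belongs to $R_v$ if there are rules $(\tau_w,M_w)\in R_w$, one for each child $w$ of $v$, and a multiset $M_0$ of types, such that
\begin{itemize}
\item $M$ is the multiset union of $M_0$ and all the $M_w$, and
\item some junction has the profile formed by the color of $v$, the mark $\kappa_v(v)$, the type $\tau$, and the multiset of all $(\tau_w,h_w)$ and all $(\sigma,h_0)$ with $\sigma\in M_0$.
\end{itemize}
Let $R(C)$ be the union, over the roots $r$ that were not discarded, of the set $R_r$ computed in $T(C,r)$.

\begin{lemma}\label{lem:sound}
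The set $R(C)$ can be computed in polynomial time. If $(\tau,M)\in R(C)$ and $P_1,\dots,P_m$ are unmarked pieces whose types form the multiset $M$, then there is an unmarked piece of type $\tau$ whose skeleton is the disjoint union of $C$ and the skeletons of $P_1,\dots,P_m$.
\end{lemma}

\begin{proof}
To compute $R_v$, go through the children of $v$. Maintain all achievable pairs consisting of the multiset of the $(\tau_w,h_w)$ chosen so far and the union of the $M_w$ chosen so far. These are vectors of bounded dimension with entries at most $n$, so there are polynomially many. Finally try every $M_0$ and $\tau$, using Lemma~\ref{lem:profile}.

For the second claim we show by induction that if $(\tau,M)\in R_v$, then some piece of type $\tau$ has as its skeleton the disjoint union of $C_v$, marked by $\kappa_v$, and the skeletons of the $P_i$. Distribute the $P_i$ according to $M_0$ and the $M_w$. By induction, those assigned to $M_w$ combine with $C_w$ into a piece of type $\tau_w$. Take a junction witnessing $(\tau,M)\in R_v$. Substitute into it, one at a time, these pieces for the parts $(\tau_w,h_w)$, and the pieces assigned to $M_0$ for the parts $(\sigma,h_0)$. By Lemma~\ref{lem:subst} the result has type $\tau$.

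By (J3), the vertices of the $P_i$ stay unmarked and get no new rigid edges. The vertices of each $C_w$ get the marks $\kappa_v$, and exactly their edges of $C$ to $v$. As $T(C,r)$ is a DFS tree, $C$ has no edge between different subgraphs $C_w$. So the skeleton is as claimed. At the root we have $C_r=C$ and $\kappa_r=0$.
\end{proof}

Let $\top$ be a symbol that is not a type. A \emph{root rule} is a pair $(\top,M)$ with $M$ a multiset of types. It is \emph{accepting} if every disjoint union of pieces whose types form $M$ satisfies $\varphi^*$. Given a finite multiset of rules and one root rule, an \emph{arrangement} is a tree having them as its nodes, rooted at the root rule, in which the outputs of the children of each node are exactly its inputs.

\begin{lemma}\label{lem:complete}
A colored graph $F$ on at most $n$ vertices is completable if and only if one can choose a rule from $R(C)$ for each component $C$ of $F$, and an accepting root rule, so that these rules have an arrangement.
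\end{lemma}

\begin{proof}
Given an arrangement, apply Lemma~\ref{lem:sound} from the leaves upwards. The disjoint union of the pieces obtained at the children of the root is unmarked, has skeleton $F$, and satisfies $\varphi^*$.

Conversely, let $H$ be a completion. View it as an unmarked piece $P$ with all labels $1$, where the edges of $F$ are rigid and the others are loose. Contract each component of $F$, and choose a rooted spanning tree in each component of the contracted graph. Represent each tree edge by a loose edge of $H$. For a component $C$ of $F$, let $r_C$ be its end of the edge to its parent, or any of its vertices if it is a root. These loose edges and the trees $T(C,r_C)$ form a rooted spanning tree in each component of $H$. Call this forest $T$, and define $S_v$ as in Lemma~\ref{lem:bond}.

Let $v$ belong to the component $C$ of $F$. Then $S_v$ consists of $V(C_v)$ and some entire components of $F$, each lying in a single set $S_w$ with $w$ a child of $v$ in $T$. Let $P_v$ be the piece induced on $S_v$, with marks $\kappa_v$ on $C_v$ and $0$ elsewhere. Give two of its vertices the same label if and only if they have the same loose neighbors outside $S_v$, numbering the labels from $1$. As $\bmn(H)\le c$, Lemma~\ref{lem:bond} and (\ref{eq:twins}) show that $\ell$ labels suffice and that $r_C$ is not discarded.

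We claim that $P_v$, the vertex $v$, and the pieces $P_w$ for the children $w$ of $v$ in $T$ form a junction. The instruction is $h_w$ if $w$ is in $C$, and $h_0$ otherwise. The sets $S_w$ are connected, and (J1) holds in every subgraph of $H$. Vertices with equal label in $P_w$ have the same loose neighbors outside $S_w$, and hence also outside $S_v$, which is (J2). The only rigid edges leaving a set $S_w$ are edges of $C$ from $C_w$ to proper ancestors of $w$. Together with the definition of $h_w$ this gives (J3).

Let $M_v$ be the multiset of the types $\tp(P_{r_{C'}})$, over the components $C'$ of $F$ whose edge to the parent ends in $C_v$. By the claim and induction, $(\tp(P_v),M_v)\in R_v$. Choose for $C$ the rule obtained at $v=r_C$. Let the inputs of the root rule be the types $\tp(P_r)$ for the roots $r$ of $T$. The disjoint union of these pieces is $P$, so the root rule is accepting by (T1). The trees on the components of $F$ give the arrangement.
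\end{proof}

The \emph{digraph} of a multiset of rules has an arc from $\tau$ to $\sigma$ whenever some rule with output $\tau$ has $\sigma$ among its inputs. Step 4 is a known fact about context-free derivations, see Esparza \cite{Esparza}. It is the analogue for trees of Euler's theorem, which was used for {\sc Hamiltonian Cycle} in \cite{BKK}. We include a proof.

\begin{lemma}\label{lem:euler}
A finite multiset of rules together with a root rule has an arrangement if and only if (i) every type occurs as often as an output as it does as an input, and (ii) every output is reachable from $\top$ in the digraph.
\end{lemma}

\begin{proof}
Both conditions are clearly necessary. By (i) we can assign the non-root rules bijectively to the inputs, respecting types. This gives every non-root rule a parent, and we have an arrangement unless the parent relation has a cycle. Suppose that the least possible number of cycles is positive. Among assignments with this number of cycles, choose one, and a rule $x$ on a cycle, so that the output $\tau$ of $x$ is as close to $\top$ in the digraph as possible.

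By (ii), some rule $y$ has $\tau$ as an input and has an output closer to $\top$. So $y$ is on no cycle, and neither is the rule $x'$ assigned to this input of $y$. Swap $x$ and $x'$ in the assignment. The cycle through $x$ is destroyed and the other cycles are unchanged. A new cycle must contain $x$ or $x'$. From $x'$ the parents now lead along the old cycle to $x$, and the parent of $x$ is $y$. Hence there is at most one new cycle, and it contains $y$. Either outcome contradicts our choice.
\end{proof}

Choose a rule from $R(C)$ for every component $C$ of a colored graph $F$, with at most $n$ inputs in total. The \emph{signature} of this choice consists of the multiset of all outputs, the multiset of all inputs, and the digraph. Let $\Sigma(F)$ be the set of signatures of all such choices.

\begin{theorem}\label{thm:sig}
There are $n^{O(1)}$ signatures, and $\Sigma(F)$ can be computed in time $n^{O(1)}$ for every $F$ on at most $n$ vertices. The constants are computable from $\Gamma$, $\varphi$ and $c$. If $F\sqcup J$ is completable and has at most $n$ vertices, then there is an $s\in\Sigma(F)$ such that $F'\sqcup J$ is completable for every $F'$ with $|V(F')|=|V(F)|$ and $s\in\Sigma(F')$.
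\end{theorem}

\begin{proof}
There are at most $(n+1)^{2|Q|}2^{|Q|^2}$ signatures. To compute $\Sigma(F)$, go through the components, using Lemma~\ref{lem:sound}, and maintain the signatures of all partial choices.

Apply Lemma~\ref{lem:complete} to $F\sqcup J$, and let $s$ be the signature of the rules chosen for the components of $F$. They have at most $n$ inputs in total, because each input corresponds to a different component of $F\sqcup J$. If $s\in\Sigma(F')$, replace these rules by a choice for $F'$ with signature $s$. Keep the rules for $J$ and the root rule. The outputs, the inputs and the digraph of the whole multiset are unchanged, so it still has an arrangement by Lemma~\ref{lem:euler}. By Lemma~\ref{lem:complete}, $F'\sqcup J$ is completable.
\end{proof}

\section{Dynamic programming parameterized by clique-width and sm-width}

We now solve any subgraph problem over a tame class by working upwards in a branch decomposition. As in the framework of \cite{ST}, we store explicit partial solutions, and discard one only if another can take its place. At a join there may be exponentially many ways to choose the new edges. We therefore add them one at a time and trim the table after each, an idea also used in \cite{BFGHS}.

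\subsection{The problem}

A \emph{normalized problem} is given by a finite set $\Delta$ of colors, an integer $c$, and $\cmso_1$ sentences $\varphi$ and $\psi$, where all models of $\varphi$ have $\bmn\le c$. An instance is a graph $G$, possibly with unary predicates, and a target number for each color. A \emph{solution} is a spanning subgraph $H$ of $G$ with a coloring $\gamma:V(G)\to\Delta$ such that $(H,\gamma)\models\varphi$, $(G,\gamma)\models\psi$, and each color is used its target number of times.

The next lemma uses the known elimination of edge set quantifiers on sparse graphs \cite{C03}, in a form that keeps track of sizes.

\begin{lemma}\label{lem:normal}
Let $\HH$ be tame with constants $a$ and $c$. Every subgraph problem over $\HH$ reduces to polynomially many instances, on the same graph, of one normalized problem with the same constant $c$.
\end{lemma}

\begin{proof}
Let $H,\bar X,\bar Y$ solve the subgraph problem, and let $Z=\{z_1,z_2,\dots\}$ have at most $a$ vertices with $\bmn(H-Z)\le c$. By Lemma~\ref{lem:bond}, $\tw(H)\le a+3c+3$. Hence $H$ has a \emph{star coloring} with a bounded number $p$ of colors, that is, a proper coloring in which any two color classes induce a forest of stars \cite{FRR}. Every edge then has an end $u$ such that the other end is the only neighbor of $u$ with its star color. If both ends qualify, let $u$ be the one with the smaller star color. We name the edge by $u$ and the star color of its other end. This naming is injective and first-order definable, so an edge set is encoded by $p$ vertex sets whose sizes add up to its size.

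Let $H'$ be the spanning subgraph of $G$ with the edges of $H-Z$. Let $\gamma(u)$ record whether $u\in V(H)$, the star color of $u$, its membership in the sets $\bar X$ and in the sets encoding $\bar Y$, the index $i$ if $u=z_i$, and the indices $i$ with $uz_i\in E(H)$. Then $H,\bar X,\bar Y$ can be decoded from $(H',\gamma)$ by first-order formulas.

The new $\varphi$ says that $\bmn(H')\le c$, that $(H',\gamma)$ is an encoding of this form, and that the decoded structure satisfies the old $\varphi$. Here each quantifier over edges or edge sets is replaced by $p$ vertex set quantifiers. The new $\psi$ says that the old $\psi$ holds and that all recorded pairs $uz_i$ are edges of $G$. Every pair $(H',\gamma)$ satisfying the new sentences decodes to a subgraph of $G$ satisfying the old formulas. The sizes of $\bar X$ and $\bar Y$ are determined by the number of vertices of each color. So it suffices to try those of the at most $(n+1)^{|\Delta|}$ target vectors that give sizes in the prescribed intervals.
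\end{proof}

\subsection{The certificates}

Fix a normalized problem. Consider an inner node of a branch decomposition whose children have leaf sets $A_1$ and $A_2$, and put $A=A_1\cup A_2$ and $B=V(G)\setminus A$. A \emph{cross edge} is an edge of $G$ whose ends lie in two different sets among $A_1,A_2,B$. The node is \emph{$w$-uniform} if each of these three sets has at most $w$ twin classes. It is \emph{$k$-thin} if some set $Z$ of at most $k$ vertices covers all cross edges. In a \emph{$(w,k)$-decomposition} every inner node is $w$-uniform or $k$-thin. By (\ref{eq:twins}), a graph with such a decomposition has clique-width bounded in terms of $w$ and $k$.

At such a node we give each vertex a \emph{class}. It records which of $A_1,A_2,B$ contains the vertex. At a uniform node it also records the twin class in that set. At any other node it records the neighbors in $Z$ along cross edges, and the identity of the vertex if it lies in $Z$. In both cases, whether $uv$ is a cross edge depends only on the classes of $u$ and $v$.

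We use the notions of Section 3 with $\Gamma$ the set of pairs (color in $\Delta$, class). A pair of elements of $\Gamma$ is permitted when their classes are joined by cross edges. The sentence $\varphi$ ignores the classes.

A \emph{certificate} on $A$ is a pair $(F,\gamma)$, where $F$ is a spanning subgraph of $G[A]$ and $\gamma:A\to\Delta$. We regard $F$ as $\Gamma$-colored. A solution $(H,\hat\gamma)$ \emph{extends} $(F,\gamma)$ if $\hat\gamma$ agrees with $\gamma$ on $A$, $F$ is a subgraph of $H$, and all other edges of $H[A]$ are cross edges. By Lemma~\ref{lem:bond} this requires $\tw(F)\le3c+3$.

At a uniform node the signatures $\Sigma(F)$ are those of Theorem~\ref{thm:sig}. As there are at most $3w$ classes, their number and the time to compute them are at most $f(w)n^{g(w)}$.

At the other nodes we use a simpler signature. Every edge added in a completion has an end in $Z$, and each vertex of $Z$ is identified by its class. So completability is expressed by a $\cmso_1$ sentence, which guesses for each $z\in Z$ the set of its new neighbors and evaluates $\varphi$ in the enlarged graph. Let the only member of $\Sigma(F)$ be the type of $F$, for the rank and moduli of this sentence. By (T1), the replacement property of Theorem~\ref{thm:sig} holds for certificates $F,F'$ on $A$ and graphs $J$ on $B$. There are at most $f(k)$ such signatures, and (T3) computes them when $\tw(F)\le3c+3$.

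A \emph{key} of $(F,\gamma)$ consists of
\begin{itemize}
\item the number of vertices of each color under $\gamma$,
\item the type of $G[A]$ with its unary predicates, the classes and $\gamma$, for the rank and moduli of $\psi$, and
\item a signature from $\Sigma(F)$.
\end{itemize}
The procedure {\sc Trim} takes a set of certificates, deletes those with $\tw(F)>3c+3$, and keeps one certificate for each key that occurs among the rest. We say that two solutions \emph{agree on} a vertex set if they induce the same colored graph on it.

\begin{lemma}\label{lem:trim}
{\sc Trim}$(S)$ has at most $f(w,k)n^{g(w)}$ members and is computed in time $|S|f(w,k)n^{g(w)}$. If a solution extends a member of $S$, then some solution that agrees with it on $B$ extends a member of {\sc Trim}$(S)$.
\end{lemma}

\begin{proof}
The bounds follow from the number of keys, Theorem~\ref{thm:sig} and (T3). Let $(H,\hat\gamma)$ extend $(F,\gamma)\in S$, and let $J=H[B]$, colored by $\hat\gamma$ and the classes. Then $H$ is a completion of $F\sqcup J$. Take the signature $s\in\Sigma(F)$ given by the replacement property. {\sc Trim} keeps a certificate $(F',\gamma')$ that shares with $(F,\gamma)$ the key containing $s$. So $F'\sqcup J$ has a completion $H'$.

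The added edges are cross edges. Hence $H'$ is a spanning subgraph of $G$ and $H'[B]=H[B]$. Its coloring, $\gamma'$ on $A$ and $\hat\gamma$ on $B$, meets the targets by the first entry of the key. The graph $G$ is obtained from $G[A]\sqcup G[B]$ by adding edges according to classes, so $\psi$ holds by the second entry, (T1) and (T2). Thus we have a solution that extends $(F',\gamma')$.
\end{proof}

\subsection{The {\sc Join} function}

A set $S$ of certificates on $A$ is \emph{representative} if for every solution there is a solution $(H,\gamma)$ that agrees with it on $V(G)\setminus A$ and has $(H[A],\gamma|_A)\in S$. At a leaf, the set of all $|\Delta|$ certificates is representative.

\begin{center}
\begin{minipage}{0.95\textwidth}
\begin{tabbing}
xx\=xx\=\kill
\rule{\textwidth}{0.25pt}\\
{\bf Procedure {\sc Join}} (given representative sets $S'$ on $A_1$ and $S''$ on $A_2$)\\
\rule{\textwidth}{0.25pt}\\
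\> $E'\leftarrow$ the edges of $G$ between $A_1$ and $A_2$\\
\> $S_0\leftarrow$ {\sc Trim}$\{(F_1\sqcup F_2,\gamma_1\cup\gamma_2):(F_1,\gamma_1)\in S',\ (F_2,\gamma_2)\in S''\}$\\
\> {\bf for} $j=1,\dots,|E'|$ {\bf do}\\
\>\> $S_j\leftarrow$ {\sc Trim}$\{(F+e,\gamma):(F,\gamma)\in S_{j-1},\ e\in E'\setminus E(F)\}$\\
\> {\bf return} $S_0\cup\dots\cup S_{|E'|}$\\
\rule{\textwidth}{0.25pt}
\end{tabbing}
\end{minipage}
\end{center}

\begin{lemma}\label{lem:join}
{\sc Join} returns a representative set on $A$ of size at most $f(w,k)n^{g(w)}$, in time $(|S'||S''|+1)f(w,k)n^{g(w)}$.
\end{lemma}

\begin{proof}
The bounds follow from Lemma~\ref{lem:trim}, as $|E'|\le n^2$. Take any solution. Using $S'$, change it so that its restriction to $A_1$ is in $S'$. Using $S''$, change it again so that its restriction to $A_2$ is in $S''$. The second change preserves the restriction to $A_1$, and both preserve the restriction to $B$. By Lemma~\ref{lem:trim} we can now make it extend a member of $S_0$.

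Suppose that a solution $(H,\hat\gamma)$ extends $(F,\gamma)\in S_j$. If $H[A]=F$, we are done. Otherwise $H$ has an edge $e\in E'\setminus E(F)$, and the solution extends $(F+e,\gamma)$. By Lemma~\ref{lem:trim}, a solution that agrees with it on $B$ extends a member of $S_{j+1}$. Every member of $S_j$ contains exactly $j$ edges of $E'$, so this process stops at the latest when $j=|E'|$.
\end{proof}

\begin{theorem}\label{thm:alg}
Every subgraph problem over a tame class can be solved in time $f(k)n^{g(k)}$ on graphs of clique-width $k$, and in time $f(k)n^{O(1)}$ on graphs of sm-width $k$. No decomposition is needed in the input.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:normal} it suffices to solve a normalized problem. Given a $(w,k')$-decomposition, apply {\sc Join} at every inner node. The size bound in Lemma~\ref{lem:join} does not depend on the sizes of the input sets, so the total time is $f(w,k')n^{g(w)}$. The set at the root contains a solution if there is one, and we test its members using (T3).

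For clique-width $k$, Theorem~\ref{thm:dec}(a) gives a decomposition in which all inner nodes are $2^{3k+1}$-uniform.

For sm-width $k$, Theorem~\ref{thm:dec}(b) gives a decomposition of sm-width $t=O(k^2)$. At an inner node, each of $A_1,A_2,B$ defines a split or has $\mm\le t$. If two of them have $\mm\le t$, then every cross edge leaves one of these two, and the node is $2t$-thin by K\"onig's theorem. Otherwise two of them define splits. Each of these two has at most two twin classes. A vertex of the third set has one of two possible neighborhoods in each of them, so the third set has at most four twin classes. We thus have a $(4,2t)$-decomposition, and the exponent $g(4)$ does not depend on $k$.
\end{proof}

\section{Tame classes of solutions}

We now show that Theorem~\ref{thm:alg} applies to every minor-closed class for which it could be true. In the three propositions, $\HH$ is a minor-closed class.

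\begin{proposition}\label{prop:tame}
$\HH$ is tame if and only if, for some $m$, it contains none of $L_m$, $m\Phi_m$ and $m\Theta_m$.
\end{proposition}

\begin{proposition}\label{prop:hard}
If $\HH$ is not tame, then some subgraph problem over $\HH$ is NP-hard on cographs, even without unary predicates.
\end{proposition}

\begin{proposition}\label{prop:match}
If $mK_2\notin\HH$ for some $m$, then every subgraph problem over $\HH$ is FPT parameterized by clique-width. Otherwise one of them is W[1]-hard for this parameter.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
Each of $L_m$, $\Phi_m$ and $\Theta_m$ has $\bmn\ge m$. Fix $a$ and $c$, and let $m$ be large. After deleting $a$ vertices, $m\Phi_m$ and $m\Theta_m$ still have an untouched component, and $L_m$ still contains $L_{c+1}$. So a tame class contains none of the three graphs.

For the converse we may assume $m\ge2$. We first show that a graph with $\bmn\ge m^8$ has $L_m$, $\Phi_m$ or $\Theta_m$ as a minor. This is a finite star--comb argument.

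Let $C$ be a connected set containing $s^2$ chosen vertices, where $s\ge3$. Take a minimal tree in $C$ containing them, so that all its leaves are chosen. If it has at least $s$ leaves, then any $s$ of them are \emph{star-linked}: the rest of the tree is a connected set disjoint from them and adjacent to each of them. Otherwise the tree is covered by fewer than $s$ paths, and $s$ chosen vertices are \emph{path-linked}: they lie on one path in $C$. Both properties pass to subsets.

Now let $m^8$ disjoint edges $p_iq_i$ join two disjoint connected sets. Applying the above to the $p_i$ and then to the $q_i$ leaves $m^2$ of these edges whose ends are star-linked or path-linked on each side. If a side is star-linked, contraction gives $\Phi_m$ or $\Theta_m$. If both are path-linked, then by the Erd\H{o}s--Szekeres theorem $m$ of the edges meet the two paths in the same or in opposite orders, and contraction gives $L_m$.

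Robertson and Seymour \cite{RS5} proved that for every planar graph $U$ and every $m$ there is a constant $a$ such that each graph without an $mU$ minor has at most $a$ vertices whose deletion destroys all $U$ minors. The graphs $\Phi_m$ and $\Theta_m$ are planar. So every $H\in\HH$ has a bounded set $Z$ such that $H-Z$ has neither of them as a minor. It has no $L_m$ minor either, and hence $\bmn(H-Z)<m^8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Each of the families $L_m$, $m\Phi_m$ and $m\Theta_m$ is increasing in the minor order. By Proposition~\ref{prop:tame}, $\HH$ contains one of them entirely.

We reduce from {\sc 3-Partition}: given positive integers $a_1,\dots,a_{3t}$ with sum $tb$, decide whether they can be divided into $t$ triples of sum $b$. This is NP-hard for numbers in unary \cite{GJ}, and we may assume $t\ge2$. Let $G_1$ be the disjoint union of $t$ cliques of size $b+3$. Let $G_2$ be the disjoint union of cliques of sizes $a_1+1,\dots,a_{3t}+1$. The cograph $G$ is obtained by adding all edges between $G_1$ and $G_2$.

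The free variables are $X$, $X'$ and $W$, with no constraints on their sizes. We call the vertices of $W$ \emph{roots}. The formula $\psi$ says that
\begin{itemize}
\item $X$ and $X'$ are nonempty, partition $V(G)$, and are completely adjacent;
\item every component of $G[X]$ has exactly three roots, and every component of $G[X']$ has exactly one.
\end{itemize}
The formula $\varphi$ says that
\begin{itemize}
\item $H\in\HH$, which is definable since $\HH$ has finitely many excluded minors \cite{RS20};
\item each component of $H$ meets both $X$ and $X'$ in a set that is connected in $H$ and has exactly one root;
\item the edges of $H$ between $X$ and $X'$ form a matching that covers exactly the non-roots.
\end{itemize}

Suppose there is a solution. Then $H$ is spanning, as $X\cup X'\subseteq V(H)$. The complement of $G$ has exactly two components, so $X$ and $X'$ are $V(G_1)$ and $V(G_2)$ in some order. By $\varphi$ they contain equally many roots. If $X=V(G_2)$ they would contain $9t$ and $t$ roots, so $X=V(G_1)$.

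A component of $H$ meets $X'$ inside one clique of $G_2$ and contains the only root of that clique. So no other component meets this clique, and the component contains all of it. If the clique has size $a_i+1$, the matching shows that the component has $a_i$ non-roots in $X$. These lie in one clique of $G_1$, together with one root. Each clique of $G_1$ is therefore divided among exactly three components, whose numbers $a_i$ add up to $b$.

Conversely, suppose the triples exist. Assign one triple to each clique of $G_1$, and divide the clique into three sets of sizes $a_i+1$. Choose a root in each of these sets and in each clique of $G_2$. For each $i$, match the $a_i$ non-roots on the two sides. On each side connect them to the root, either by a star centered at the root or by a path that starts at the root and follows the order of the matching. Depending on these two choices, all components are subgraphs of ladders, all of subdivided fans, or all of theta graphs. So we can make $H$ a subgraph of $L_m$, of $m\Phi_m$ or of $m\Theta_m$ for large $m$, whichever lies in $\HH$.
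\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
If $mK_2\notin\HH$, every member of $\HH$ has a vertex cover of size less than $2m$, so $\HH$ is tame with $c=0$. The solutions of the normalized problem have no edges. Hence $\varphi$ speaks only about the coloring and can be absorbed into $\psi$. The algorithm of Section 4 then needs no signatures, and {\sc Join} can return $S_0$. There are at most $f(w)(n+1)^{|\Delta|}$ keys, which gives FPT time. This case is essentially the theorem of \cite{CMR}.

Otherwise $\HH$ contains all matchings. A graph has an edge dominating set of size at most $t$ if and only if it has a maximal matching of size at most $t$ \cite{YG}. The latter asks for a matching whose vertex set $X$ is a vertex cover of $G$ with $|X|\le 2t$. So {\sc Edge Dominating Set} is a subgraph problem over $\HH$, and it is W[1]-hard parameterized by clique-width \cite{FGLS}.
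\end{proof}

The three propositions and Theorem~\ref{thm:alg} together give the classification.

\begin{theorem}\label{thm:main}
For every minor-closed class $\HH$, exactly one of the following cases occurs.
\begin{enumerate}
\item $\HH$ excludes $mK_2$ for some $m$. Then every subgraph problem over $\HH$ is FPT parameterized by clique-width.
\item $\HH$ contains all graphs $L_m$, all graphs $m\Phi_m$, or all graphs $m\Theta_m$. Then some subgraph problem over $\HH$ is NP-hard on cographs.
\item $\HH$ contains all matchings and is tame. Then every subgraph problem over $\HH$ is in XP parameterized by clique-width and FPT parameterized by sm-width, and one of them is W[1]-hard parameterized by clique-width.
\end{enumerate}
\end{theorem}

Cographs have clique-width at most two and sm-width one \cite{ST}. So, unless P${}={}$NP, the following are equivalent for the subgraph problems over a minor-closed class: all are polynomial on cographs, all are in XP parameterized by clique-width, and all are FPT parameterized by sm-width.

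Tame classes are easy to find. If every component of $H$ is a tree plus at most $d$ edges, then $\bmn(H)\le d+1$, because $j$ edges between two disjoint connected sets create $j-1$ independent cycles. This covers forests and unions of disjoint cycles. It also covers disjoint unions of subdivisions, or of minimal minor models, of a fixed connected graph. Cacti have $\bmn\le2$. Disjoint unions of wheels have $\bmn\le3$: one of two disjoint connected sets in a wheel avoids the hub, and it is left only by spokes and by at most two rim edges. To count components we use a set variable with one vertex in each.

\begin{corollary}
The following problems are in XP parameterized by clique-width and FPT parameterized by sm-width:
\begin{itemize}
\item {\sc Hamiltonian Cycle}, {\sc Longest Cycle} and {\sc Edge Dominating Set};
\item deciding whether there is a spanning tree, or a spanning cactus, with any fixed $\cmso_2$ property;
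\item computing the maximum number of vertex-disjoint cycles whose lengths lie in a fixed residue class;
\item computing the maximum number of vertex-disjoint copies, subdivisions or minor models of a fixed connected graph;
\item computing the least number of wheel subgraphs that partition the vertex set.
\end{itemize}
\end{corollary}

The boundary is sharp in another respect too: the two formulas cannot be merged into one that sees the edges of both $G$ and $H$. Take an instance of {\sc 3-Partition} with $b/4<a_i<b/2$. Join $tK_b$ completely to the disjoint union of the cliques $K_{a_i}$, and distinguish the two sides by a unary predicate. Ask for a perfect matching between the sides in which any two adjacent vertices of the second side have partners that are adjacent in $G$. Such a matching exists exactly when the triples do. So with one formula, even a first-order one, problems over matchings would be NP-hard on cographs.

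\section{Conclusions}

We have determined for which minor-closed classes of solutions an analogue of Courcelle's theorem holds on graphs of bounded clique-width. Apart from a bounded number of vertices, a solution must not contain a large matching between two disjoint connected sets. The same condition describes the reach of sm-width, which removes the parameter from the exponent for all these problems at once.

The classification concerns all problems over a class. A single problem with wilder solutions may still be tractable, and the results of \cite{ST} on {\sc MaxCut} and {\sc Graph Coloring} are not consequences of Theorem~\ref{thm:main}. Our exponents depend on the number of logical types, and are far larger than the optimal ones known for particular problems \cite{BKK,BFGHS,BK}. It would be interesting to know how the best exponent grows with clique-width for a given tame class.

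\end{document}
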